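\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\title{A short proof of the Friedrich--Kirchberg estimate for the eigenvalues of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedrich and Kirchberg bounded the Dirac spectrum of a compact spin manifold with harmonic curvature tensor in terms of the Ricci tensor. We derive their theorem, including the strict inequality, from one application of the divergence theorem and the Cauchy--Schwarz inequality. The same argument gives better constants under a weaker hypothesis.
\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

\setcounter{section}{-1}
\section{Introduction}

On a compact Riemannian spin manifold $M^n$ whose scalar curvature $R$ has minimum $R_0$, the eigenvalues $\lambda$ of the Dirac operator $D$ obey Friedrich's inequality \cite{F1}
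\begin{equation}\label{fr}
\lambda^2 \ \ge\ \frac{nR_0}{4(n-1)} .
\end{equation}
For manifolds with harmonic curvature tensor, Friedrich and Kirchberg \cite[Theorem 3.1]{FK1} found a bound that involves the Ricci tensor and can be positive when $R\le 0$. Their proof rests on an identity (Lemma 1.4 there) obtained by evaluating a term containing the full spinorial curvature in two ways, one of which passes through third derivatives of the spinor. They insert it into a Weitzenb\"ock formula for a family of operators $Q^t$, optimize over $t$, and exclude equality by a separate study of the limiting case. The subsequent papers \cite{FK2}, \cite{K1}, \cite{K2} bring in the Weyl tensor or drop the harmonicity assumption. Each of them quotes that identity from \cite{FK1}, and we know of no shorter proof of the theorem in the literature. A different estimate involving Codazzi tensors is given in \cite{FKim}.

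In this note we prove the theorem by differentiating the vector field
\[
V \ =\ \sum_{j,k}\mathrm{Re}\,\big\langle X_j\cdot\nabla_{X_k}\psi,\ (\Ric-\tfrac Rn)(X_k)\cdot\psi\big\rangle\, X_j ,
\]
where $\psi$ is an eigenspinor. With $\Ric$ in place of its trace-free part, $V$ is, up to a factor, one summand of the vector field $X_\psi$ in \cite{FK1}. Our first observation is that this summand suffices: the product rule gives three terms, each evaluated in one line. The resulting integral formula is equivalent to the one used in \cite{FK1}. Our second observation is that one should write \emph{all} derivatives in this formula in terms of Friedrich's modified connection \cite{F1} before estimating. This improves the constants, so the strict inequality of \cite{FK1} follows with no limiting case to discuss. No auxiliary parameter is needed. If, for instance, $R=0$ and $\Ric$ has no zeros, we get
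\[
\lambda^2\ \ge\ \frac14\cdot\frac{|\Ric|_0^2}{\frac{n-2}{n}\sqrt{\frac{n-1}{n}}\,|\Ric|_0+\frac{n-1}{n}\,|\kappa_0|}
\ >\ \frac14\cdot\frac{|\Ric|_0^2}{\sqrt{\frac{n-1}{n}}\,|\Ric|_0+|\kappa_0|} ,
\]
the last expression being the bound of \cite{FK1}. Here and below, $\kappa_0$ is the smallest eigenvalue that $\Ric$ attains on $M^n$, and $|\cdot|_0$ is the minimum of the length of a tensor.

\section{A divergence formula for eigenspinors}

Throughout, $M^n$ $(n\ge2)$ is a compact connected Riemannian spin manifold without boundary. We use local orthonormal frames $(X_1,\dots,X_n)$, write $\nabla_k:=\nabla_{X_k}$ and sum over repeated indices. From now on $\langle\cdot,\cdot\rangle$ is the \emph{real part} of the Hermitian product of spinors. Clifford multiplication by vectors is skew-symmetric and satisfies $X\cdot Y+Y\cdot X=-2g(X,Y)$. Consequently,
\begin{equation}\label{cl}
\langle X\cdot\psi,Y\cdot\psi\rangle=g(X,Y)\,|\psi|^2 ,\qquad X_j\cdot B(X_j)=-\tr B
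\end{equation}
for all vectors $X,Y$ and every symmetric endomorphism $B$ of $TM^n$. We need only two textbook formulas from spin geometry (see \cite[Chapter 3]{F2}). They are the Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{sl}
D^2=\nabla^*\nabla+\tfrac14R
\end{equation}
and the Ricci identity
\begin{equation}\label{ri}
X_j\cdot\nabla^2_{X_j,X}\psi=\nabla_XD\psi+\tfrac12\Ric(X)\cdot\psi ,
\end{equation}
where $\nabla^2_{Y,X}:=\nabla_Y\nabla_X-\nabla_{\nabla_YX}$.

We assume that the curvature tensor is harmonic, that is (see \cite[Chapter 16]{Be}),
\[
(\nabla_X\Ric)(Y)=(\nabla_Y\Ric)(X).
\]
A trace of this equation gives $\dv\Ric=dR$, whereas the Bianchi identity gives $\dv\Ric=\frac12dR$. So $R$ is constant, and the trace-free tensor $E:=\Ric-\frac Rn$ satisfies the same equation as $\Ric$. By \eqref{cl},
\begin{equation}\label{co}
X_j\cdot(\nabla_jE)(X_k)=X_j\cdot(\nabla_kE)(X_j)=-\tr(\nabla_kE)=0 .
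\end{equation}
We abbreviate $E_k:=E(X_k)$ and $E_{jk}:=g(X_j,E_k)$, so that $|E|^2=E_{jk}E_{jk}$.

\medskip\noindent
{\bf Lemma 1.1:} {\it If $D\psi=\lambda\psi$, then the vector field $V:=\langle X_j\cdot\nabla_k\psi,E_k\cdot\psi\rangle X_j$ satisfies}
\begin{equation}\label{dv}
\tfrac12\,\dv V=\tfrac14|E|^2|\psi|^2+E_{jk}\langle\nabla_j\psi,\nabla_k\psi\rangle+\lambda\langle\nabla_k\psi,E_k\cdot\psi\rangle .
\end{equation}

\noindent
{\bf Proof:} The field $V$ does not depend on the frame, so we may take $\nabla X_k=0$ at the point considered. The product rule gives
\begin{align*}
\dv V={}&\langle X_j\cdot\nabla_j\nabla_k\psi,\,E_k\cdot\psi\rangle
-\langle\nabla_k\psi,\,X_j\cdot(\nabla_jE)(X_k)\cdot\psi\rangle\\
&-\langle\nabla_k\psi,\,X_j\cdot E_k\cdot\nabla_j\psi\rangle .
\end{align*}
By \eqref{ri}, \eqref{cl} and $g(\Ric(X_k),E_k)=|E|^2$, the first term equals $\lambda\langle\nabla_k\psi,E_k\cdot\psi\rangle+\frac12|E|^2|\psi|^2$. The second vanishes by \eqref{co}. Since $-X_j\cdot E_k=E_k\cdot X_j+2E_{jk}$, the third contributes $\lambda\langle\nabla_k\psi,E_k\cdot\psi\rangle+2E_{jk}\langle\nabla_j\psi,\nabla_k\psi\rangle$. \hfill$\Box$

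\section{An inequality for the eigenvalues}

Put $\delta:=\frac Rn-\kappa_0$. Then $-\delta$ is the smallest eigenvalue of $E$ on $M^n$. As $E$ is trace-free, $\delta\ge0$, with equality only if $E\equiv0$. We use the constants of \cite{FK1},
\[
a:=\frac{nR}{8(n-1)},\quad b:=\frac{n}{n-1}\,\delta,\quad c:=\sqrt{\frac n{n-1}}\;|E|_0,\quad A:=\frac{c^2}4+2\,\frac{n-1}{n}\,ab .
\]

\noindent
{\bf Theorem 2.1:} {\it If the curvature tensor of $M^n$ is harmonic, then each eigenvalue $\lambda$ of $D$ satisfies $\lambda^2\ge2a$ and}
\begin{equation}\label{main}
A\ \le\ \frac{n-1}{n}\,b\,\lambda^2+\frac{n-2}{n}\,c\,\sqrt{\lambda^2(\lambda^2-2a)} .
\end{equation}

\noindent
{\bf Proof:} Choose $\psi$ with $D\psi=\lambda\psi$ and $\int|\psi|^2=1$. Let $P_k:=\nabla_k\psi+\frac\lambda nX_k\cdot\psi$, and define $p,e\ge0$ by
\[
p^2:=\int\langle P_k,P_k\rangle,\qquad e^2:=\int\langle E_k\cdot\psi,E_k\cdot\psi\rangle=\int|E|^2|\psi|^2\ \ge\ |E|_0^2 .
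\]
As in the proof of \eqref{fr}, we have $\langle P_k,P_k\rangle=|\nabla\psi|^2-\frac{\lambda^2}n|\psi|^2$, so \eqref{sl} yields
\[
p^2=\frac{n-1}n\lambda^2-\frac R4=\frac{n-1}n(\lambda^2-2a) .
\]
In particular, $\lambda^2\ge 2a$. Now substitute $\nabla_k\psi=P_k-\frac\lambda nX_k\cdot\psi$ in \eqref{dv}. The terms containing $\lambda^2$ vanish because $\langle X_k\cdot\psi,E_k\cdot\psi\rangle=(\tr E)|\psi|^2=0$, and there remains
\[
\tfrac12\,\dv V=\tfrac14|E|^2|\psi|^2+E_{jk}\langle P_j,P_k\rangle+\big(1-\tfrac2n\big)\lambda\,\langle P_k,E_k\cdot\psi\rangle .
\]
We integrate, and apply $E\ge-\delta$ to the second term and the Cauchy--Schwarz inequality to the third:
\[
\frac{e^2}4\ \le\ \delta p^2+\frac{n-2}n\,|\lambda|\,p\,e .
\]
The real numbers that satisfy this quadratic inequality in place of $e$ form an interval. It contains $0$ and $e$, hence also $|E|_0$. Inserting $|E|_0$ and dividing by $\frac{n-1}n$, we find
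\[
\frac{c^2}4\ \le\ \frac{n-1}n\,b\,(\lambda^2-2a)+\frac{n-2}n\,c\,\sqrt{\lambda^2(\lambda^2-2a)} ,
\]
which is \eqref{main}. \hfill$\Box$

\medskip\noindent
{\bf Remark:} By \eqref{main}, zero is not an eigenvalue if $A>0$. This condition means $|\Ric|_0^2>R\kappa_0$, so we recover the vanishing theorem \cite[Theorem 2.1]{FK1}.

\section{The explicit lower bound}

It remains to solve \eqref{main} for $\lambda^2$.

\medskip\noindent
{\bf Theorem 3.1} (Friedrich--Kirchberg){\bf :} {\it Suppose that the compact Riemannian spin manifold $M^n$ has harmonic curvature tensor and that}
\begin{equation}\label{hyp}
\Big|\Ric-\frac Rn\Big|_0^2\ >\ \Big(\frac Rn-\kappa_0\Big)\max\Big\{\frac R{n-1},\,-R\Big\} .
\end{equation}
{\it Then, for all eigenvalues $\lambda$ of the Dirac operator,}
\begin{equation}\label{fk}
\lambda^2\ >\ \frac{A^2}{bA-ac^2+c\sqrt{a^2c^2+A(A-2ab)}}\ >\ 0 .
\end{equation}

\noindent
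{\bf Proof:} By \eqref{hyp}, both numbers
\[
A=\frac n{4(n-1)}\big(|E|_0^2+\delta R\big),\qquad A-2ab=\frac n{4(n-1)}\Big(|E|_0^2-\frac{\delta R}{n-1}\Big)
\]
are positive, and $E\not\equiv0$. Hence $b>0$, and $\lambda\ne0$ by \eqref{main}. Replacing the factors $\frac{n-1}n$ and $\frac{n-2}n$ in \eqref{main} by $1$ therefore makes the inequality strict:
\begin{equation}\label{u}
u:=\frac A{\lambda^2}-b\ <\ c\,\sqrt{1-\frac{2a}{\lambda^2}} .
\end{equation}
Let $\Delta:=a^2c^2+A(A-2ab)\ge a^2c^2$. If $u<0$, then $Au+ac^2<ac^2\le c\sqrt\Delta$. If $u\ge0$, we may square \eqref{u} and obtain
\[
(Au+ac^2)^2\ <\ A^2c^2\Big(1-\frac{2a}{\lambda^2}\Big)+2ac^2A\Big(\frac A{\lambda^2}-b\Big)+a^2c^4\ =\ c^2\Delta .
\]
In both cases $Au<-ac^2+c\sqrt\Delta$. Thus
\[
0\ <\ \frac{A^2}{\lambda^2}\ =\ bA+Au\ <\ bA-ac^2+c\sqrt\Delta ,
\]
which proves both inequalities in \eqref{fk}. \hfill$\Box$

\medskip
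Keeping the two factors gives a better bound, for which only half of \eqref{hyp} is needed.

\medskip\noindent
{\bf Corollary 3.2:} {\it Suppose that $M^n$ has harmonic curvature tensor and that $|\Ric|_0^2>R\kappa_0$. With $b_1:=\frac{n-1}nb$ and $c_1:=\frac{n-2}nc$, all eigenvalues of $D$ satisfy}
\begin{equation}\label{new}
\lambda^2\ \ge\ \frac{A^2}{b_1A-ac_1^2+c_1\sqrt{a^2c_1^2+A(A-2ab_1)}}\ >\ 0 .
\end{equation}

\noindent
{\bf Proof:} We have $A>0$, so $\lambda\neq0$, and $A-2ab_1=c^2/4\ge0$ by the definition of $A$. Inequality \eqref{main} is \eqref{u} with $b_1,c_1,\le$ in place of $b,c,<$. The computation following \eqref{u} applies with the same replacements. \hfill$\Box$

\medskip\noindent
{\bf Example 1:} For the product of a flat $2$-torus and the unit sphere $S^2$, considered in \cite{FK1}, one has $a=\frac13$, $b=A=\frac23$ and $c^2=\frac43$. The bounds \eqref{fr}, \eqref{fk} and \eqref{new} for $\lambda^2$ are, in this order,
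\[
\frac23,\qquad \frac{\sqrt2}2\approx0.707,\qquad \frac4{2+\sqrt7}\approx0.861 .
\]

\noindent
{\bf Example 2:} For $S^1\times S^2$ one has $a=\frac38$, $b=c=1$ and $A=\frac34=2ab$, so \eqref{hyp} fails. Corollary 3.2 still applies. It gives $\lambda^2\ge\frac18(11-\sqrt{13})\approx0.924$, while \eqref{fr} gives $\lambda^2\ge\frac34$.

\begin{thebibliography}{9}
\bibitem{Be} A.~L. Besse, {\it Einstein manifolds}, Springer, Berlin 1987.
\bibitem{F1} Th. Friedrich, {\it Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. 97 (1980), 117--146.
\bibitem{F2} Th. Friedrich, {\it Dirac operators in Riemannian geometry}, Graduate Studies in Mathematics 25, AMS, Providence 2000.
\bibitem{FKim} Th. Friedrich and E.~C. Kim, {\it Eigenvalues estimates for the Dirac operator in terms of Codazzi tensors}, arXiv:0709.0780.
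\bibitem{FK1} Th. Friedrich and K.-D. Kirchberg, {\it Eigenvalue estimates of the Dirac operator depending on the Ricci tensor}, arXiv:math/0104121.
\bibitem{FK2} Th. Friedrich and K.-D. Kirchberg, {\it Eigenvalue estimates for the Dirac operator depending on the Weyl tensor}, arXiv:math/0105055.
\bibitem{K1} K.-D. Kirchberg, {\it A relation between the Ricci tensor and the spectrum of the Dirac operator}, arXiv:math/0201279.
\bibitem{K2} K.-D. Kirchberg, {\it Curvature dependent lower bounds for the first eigenvalue of the Dirac operator}, arXiv:math/0310307.
\end{thebibliography}

\end{document}
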